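\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\defi}[1]{{\upshape\sffamily #1}}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\oo}{\otimes}
\newcommand{\pd}{\partial}
\newcommand{\tP}{\widetilde{\mathbb{P}}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\lct}{\operatorname{lct}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\codim}{\operatorname{codim}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{Roots of Bernstein--Sato polynomials in arbitrary codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

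\subjclass[2020]{Primary 14F10, 14B05, 32S40, 14M17}
\keywords{Bernstein--Sato polynomials, Hodge modules, cones over projective varieties}

\begin{abstract}
We determine all pairs (root, multiplicity) that occur for Bernstein--Sato polynomials of ideals on smooth varieties of dimension $n$: a rational number $-\alpha$ occurs with multiplicity $m$ if and only if $\alpha>0$ and $\lceil\alpha\rceil+m\leq n+1$. In particular, the roots of the Bernstein--Sato polynomial of an arbitrary variety $Z$ are at least $-\dim Z$. We also compute this polynomial for a large class of cones. For a smooth projective variety in a sufficiently positive embedding in $\bb{P}^{n-1}$, of codimension $c$, the homogeneous ideal has Bernstein--Sato polynomial $(s+c)(s+\frac n2)(s+\frac{n+1}{2})$. The same holds for every rational homogeneous variety whose codimension exceeds its dimension by at least three.
\end{abstract}

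\maketitle

\section{Introduction}\label{sec:intro}

Let $X$ be a smooth affine complex variety of dimension $n$, and let $\fa=(f_1,\dots,f_r)$ be a non-zero ideal, defining a subscheme $Z\subset X$. Budur, Musta\c t\u a and Saito \cite{BMS} attach to $\fa$ its \defi{Bernstein--Sato polynomial} $b_{\fa}(s)$, which for $r=1$ is the classical $b$-function. Its roots are negative rational numbers, and the largest one is $-\lct(\fa)$, where $\lct$ is the log canonical threshold. The shift $b_Z(s)=b_{\fa}(s-\codim Z)$ depends only on the scheme $Z$. We address two problems about these polynomials:
\begin{enumerate}
\item We determine how negative a root can be, and how large its multiplicity can be. The answer depends only on $n$.
\item We compute $b_{\fa}(s)$ when $Z$ is the cone over a smooth projective variety in a sufficiently positive embedding, or over a homogeneous variety of large codimension.
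\end{enumerate}

For a single function $f$, the basic estimate is due to Saito \cite[Theorem~0.4]{Sai94}: if $-\alpha$ is a root of $b_f(s)/(s+1)$ of multiplicity $m$, and $-\widetilde{\alpha}_f$ is the largest root, then $\alpha+m\leq n+1-\widetilde{\alpha}_f$. For ideals, Musta\c t\u a \cite[Theorem~1.1]{Mus} proved that
\begin{equation}\label{eq:mustata}
b_{\fa}(s)=\frac{b_g(s)}{s+1},\quad\text{where }g=y_1f_1+\cdots+y_rf_r\text{ on }X\times\bb{A}^r.
\end{equation}
Together these give
\begin{equation}\label{eq:old}
\alpha+m\leq n+1+\bigl(r-\lct(\fa)\bigr).
\end{equation}
The term $r-\lct(\fa)$ is non-negative, and it is unbounded already for $n=2$. One cannot control it by passing to a reduction of $\fa$, because $b_{\fa}(s)$ is not an invariant of the integral closure. We know of no earlier bound in terms of $n$ alone. Our first theorem gives the optimal one.

\begin{theorem}\label{thm:bound}
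Let $\fa$ be a non-zero ideal on a smooth affine variety of dimension $n$. If $-\alpha$ is a root of $b_{\fa}(s)$ of multiplicity $m\geq1$, then
\begin{equation}\label{eq:bound}
\lceil\alpha\rceil+m\leq n+1.
\end{equation}
In particular, all roots lie in $[-n,0)$. Conversely, every pair $(\alpha,m)\in\bb{Q}_{>0}\times\bb{Z}_{>0}$ satisfying (\ref{eq:bound}) occurs for some ideal on $\bb{A}^n$.
\end{theorem}

Shifting by the codimension gives an intrinsic statement.

\begin{corollary}\label{cor:intrinsic}
Let $Z$ be an affine scheme of finite type over $\bb{C}$. If $-\gamma$ is a root of $b_Z(s)$ of multiplicity $m$, then $\lceil\gamma\rceil+m\leq\dim Z+1$. In particular, every root is at least $-\dim Z$.
\end{corollary}

Estimates of Kashiwara--Lichtin type, including the recent ones of Lee \cite{Lee}, locate the roots of $b_{\fa}(s)$ only up to an unspecified negative integer shift. Theorem~\ref{thm:bound} bounds this shift. Guo and Xiang \cite{GX} recently solved the analogous problem for a different invariant, the multivariable Bernstein--Sato ideal of a tuple, by reducing it to Saito's estimate for $f_1\cdots f_r$.

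We turn to the second problem. If $f$ is a form of degree $d$ in $n$ variables with an isolated singularity, then it is classical that $b_f(s)=(s+1)\prod_{k=0}^{n(d-2)}(s+\frac{n+k}{d})$. Much less is known in higher codimension. The main families that have been treated are monomial ideals \cite{BMS2}, and maximal minors and sub-maximal Pfaffians \cite{LRWW}. Our result is simplest for varieties cut out by quadrics.

\begin{theorem}\label{thm:quadrics}
Let $Y\subset\bb{P}^{n-1}$ be a smooth irreducible variety of codimension $c\geq\dim Y+3$, with homogeneous ideal $I$. Assume one of the following:
\begin{itemize}
\item[(a)] $I$ is generated by quadrics, their syzygies are generated by linear ones, and $H^1(l,\mc{N}_{l/Y})=0$ for every line $l\subset Y$;
\item[(b)] $Y$ is the closed orbit in the projectivization of an irreducible representation of a semisimple group.
\end{itemize}
Then
\[b_I(s)=(s+c)\left(s+\frac n2\right)\left(s+\frac{n+1}{2}\right).\]
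\end{theorem}

The theorem applies, for instance, to:
\begin{itemize}
\item any smooth projective variety embedded by $|K_Y+mA|$, with $A$ very ample and $m\gg0$ (the syzygies are linear by \cite{EL}, and there are no lines);
\item the Veronese varieties $\nu_k(\bb{P}^m)$ with $k\geq2$, except for $\nu_2(\bb{P}^2)$ and the curves of degree at most $4$;
\item the Pl\"ucker embeddings of $\operatorname{Gr}(k,m)$ with $2\leq k\leq m/2$, except for $\operatorname{Gr}(3,6)$ and $\operatorname{Gr}(2,m)$ with $m\leq7$.
\end{itemize}
We do not settle the range $c\leq\dim Y+2$, where the formula can fail. For $\operatorname{Gr}(2,5)$ one has $b_I(s)=(s+3)(s+5)$ by \cite{LRWW}.

Theorem~\ref{thm:quadrics} follows from a statement about forms of any degree. Let $S=\bb{C}[x_1,\dots,x_n]$, and let $I\subset S$ be generated by linearly independent forms $f_1,\dots,f_r$ of degree $d$. Assume that the subscheme $Y\subset\bb{P}^{n-1}$ defined by $I$ is either empty, or smooth and irreducible of codimension $c$. Let $\tP$ be the blow-up of $\bb{P}^{n-1}$ along $Y$, with exceptional divisor $E$, and let
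\[\varphi:\tP\longrightarrow\bb{P}^{r-1}\]
be the morphism given by the $f_i$. Let $\Sigma\subset\bb{P}^{r-1}$ be the closed set of points whose scheme-theoretic fibre is neither empty nor a reduced point. Then $\varphi$ is a closed embedding over the complement of $\Sigma$. For $T\subset\tP$ put
\[T^{(2)}=\{(p,q)\in T\times T:\varphi(p)=\varphi(q)\in\Sigma\}.\]
We say that $I$ is \defi{small} if $\dim\tP^{(2)}<n-1$ and $\dim E^{(2)}<n-2$, with the convention $\dim\emptyset=-\infty$.

\begin{theorem}\label{thm:cones}
If $I$ is small, then
\[b_I(s)=(s+c)\cdot\prod_{k=0}^{d-1}\left(s+\frac{n+k}{d}\right),\]
where the factor $s+c$ is omitted when $Y$ is empty.
\end{theorem}

When $Y$ is empty, $\varphi$ is finite, and $I$ is small exactly when $\varphi$ is birational onto its image. When $Y$ is non-empty, $I$ has a log resolution with two divisors, whose numerical data are $(d,n)$ and $(1,c)$. The denominator of the topological zeta function therefore divides $(ds+n)(s+c)$, so Theorem~\ref{thm:cones} verifies the strong monodromy conjecture for these ideals, with multiplicities.

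Both proofs work with direct images from a resolution. For Theorem~\ref{thm:bound} we use Saito's idea of comparing the filtration that defines the $b$-function with the Hodge filtration on vanishing cycles \cite{Sai94}. The generation level of a Hodge filtration can be bounded by the fibre dimension of a resolution, as Musta\c t\u a and Popa do for localizations \cite{MP}. The function $g$ in (\ref{eq:mustata}) is resolved without modifying the factor $\bb{A}^r$, which removes the dependence on $r$. To control multiplicities, we prove such a bound for every sub-object of the vanishing cycles. For Theorem~\ref{thm:cones} we construct a functional equation away from $\Sigma$, and extend it by showing that the relevant $\D$-module has no composition factors over $\Sigma$. Composition factors of small support are excluded for a similar purpose in the calculation of local cohomology for Veronese cones in \cite{Rai}.

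Section~\ref{sec:prelim} contains the background on $V$-filtrations and Hodge modules. Theorem~\ref{thm:bound} is proved in Section~\ref{sec:bound}, and Theorems~\ref{thm:cones} and~\ref{thm:quadrics} in Section~\ref{sec:cones}.

\section{Preliminaries}\label{sec:prelim}

We work with left $\D$-modules, and refer to \cite{HTT} for the general theory.

\subsection{The Bernstein--Sato polynomial of an ideal {\cite[Sections~1--2]{BMS}}}\label{subsec:bfun}

Let $t_1,\dots,t_r$ be coordinates on $\bb{A}^r$, and write $\D=\D_{X\times\bb{A}^r}$. The direct image of $\mc{O}_X$ under the graph embedding of $f=(f_1,\dots,f_r)$ is $B=\bigoplus_{\nu}\mc{O}_X\pd_t^{\nu}\delta$. In local coordinates $x_j$ on $X$ we have
\begin{equation}\label{eq:action}
t_i\delta=f_i\delta,\qquad\pd_{x_j}\delta=-\sum_i\frac{\pd f_i}{\pd x_j}\,\pd_{t_i}\delta.
\end{equation}
The operator $s=-\sum_i\pd_{t_i}t_i$ commutes with $\D_X$, and it satisfies
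\begin{equation}\label{eq:s}
t_is=(s+1)t_i,\qquad s\delta=-\sum_if_i\pd_{t_i}\delta.
\end{equation}
Let $V^j\D$ be the $\D_X$-span of the $t^{\mu}\pd_t^{\nu}$ with $|\mu|-|\nu|\geq j$, and set $G^j=V^j\D\cdot\delta$. Note that $\fa^j\delta\subset G^j$ for $j\geq0$. By definition, $b_{\fa}(s)$ is the monic polynomial of least degree with $b_{\fa}(s)\delta\in G^1$. It follows that $b_{\fa}(s+j)$ annihilates $\gr_G^jB$.

The module $B$ also carries the Kashiwara--Malgrange filtration $V^{\bullet}$, indexed by $\bb{Q}$ so that $s+\alpha$ is nilpotent on $\gr_V^{\alpha}B$. Both $\gr_GB$ and $\gr_VB$ are modules over $\gr_V\D\simeq\D$. The module $\gr_VB$ is regular holonomic and corresponds to the Verdier specialization \cite[(1.3)]{BMS}. Explicitly, its perverse sheaf on $X\times\bb{A}^r$ is given by the nearby cycles, along $\tau=0$, of the shifted constant sheaf on
\begin{equation}\label{eq:deform}
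\Gamma=\{(x,t,\tau):f(x)=\tau t,\ \tau\neq0\}\subset X\times\bb{A}^r\times\bb{A}^1.
\end{equation}

The following comparison of the two filtrations is standard (see also \cite[Section~5]{Dir}).

\begin{lemma}\label{lem:factors}
The $\D$-module $\gr_GB$ has finite length, and each of its composition factors is a composition factor of $\gr_VB$.
\end{lemma}

\begin{proof}
Since $G$ and $V$ are good filtrations with respect to $V^{\bullet}\D$, the filtration $V$ is finite on each $\gr_G^jB$. The $\D$-submodules $\bigoplus_jV^{\alpha+j}\gr_G^jB$ therefore give a filtration of $\gr_GB$ that jumps only when $b_{\fa}(-\alpha)=0$. Its graded pieces $\bigoplus_j\gr_G^j\gr_V^{\alpha+j}B$ are subquotients of $\gr_VB$.
\end{proof}

\begin{lemma}\label{lem:descent}
An element $w\in\gr_G^0B$ that is annihilated by a power of $(t_1,\dots,t_r)$ is zero.
\end{lemma}

\begin{proof}
For large $m$, the element $w$ is annihilated by
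\[\sum_{|\nu|=m}\frac{m!}{\nu!}\,\pd_t^{\nu}t^{\nu}=(-1)^m\,s(s-1)\cdots(s-m+1).\]
It is also annihilated by $b_{\fa}(s)$, whose roots are negative.
\end{proof}

\subsection{Vanishing cycles and the reduced $b$-function {\cite{Sai88,Sai90,Sai94}}}\label{subsec:microlocal}

Let $g$ be a non-zero, non-invertible function on a smooth variety $W$, and let $B_g=\mc{O}_W[\pd_t]\delta$ be the module above for $r=1$. Put $F_pB_g=\bigoplus_{j\leq p}\mc{O}_W\pd_t^j\delta$. For $0\leq\beta<1$ let $M_{\beta}=\gr_V^{\beta}B_g$, with the induced filtration $F$, and set
\[\Phi^0(g)=M_0,\qquad\Phi^1(g)=\bigoplus_{0<\beta<1}M_{\beta}.\]
Up to a shift of $F$ that depends only on $\epsilon$ and $\dim W$, the filtered $\D_W$-module $\Phi^{\epsilon}(g)$ underlies a mixed Hodge module. These are the unipotent ($\epsilon=0$) and non-unipotent ($\epsilon=1$) vanishing cycles. We always use the indexing of $F$ just given. The operator $N$, equal to $s+\beta$ on $M_{\beta}$, underlies a morphism $\Phi^{\epsilon}\to\Phi^{\epsilon}(-1)$. Morphisms of mixed Hodge modules are strict, so
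\begin{equation}\label{eq:strict}
F_pM_{\beta}\cap N^mM_{\beta}=N^m(F_{p-m}M_{\beta}).
\end{equation}

Consider also $\widetilde{B}_g=\mc{O}_W[\pd_t,\pd_t^{-1}]\delta$, with the filtration $G^j=\pd_t^{-j}\D_W[s,\pd_t^{-1}]\delta$. By \cite[Proposition~0.3]{Sai94}, $b_g(s)/(s+1)$ is the minimal polynomial of $s$ on $\gr_G^0\widetilde{B}_g$. By \cite[Section~2]{Sai94}, $\widetilde{B}_g$ has a filtration $V$ such that $\gr_V^{\beta}\widetilde{B}_g=M_{\beta}$ for $0\leq\beta<1$, and such that $\pd_t^k$ maps $V^{\alpha}$ bijectively onto $V^{\alpha-k}$. Thus $G$ induces a filtration of $M_{\beta}$ by $\D_W[N]$-submodules, and by construction
\begin{equation}\label{eq:FG}
F_pM_{\beta}\subset G^{-p}M_{\beta}.
\end{equation}
For $\alpha=\beta+k$ with $k\in\bb{Z}$, the map $\pd_t^k$ identifies $\gr_V^{\alpha}\gr_G^0\widetilde{B}_g$ with $\gr_G^{-k}M_{\beta}$, and $s+\alpha$ with $N$. Hence
\begin{equation}\label{eq:mult}
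\operatorname{mult}_{s=-\alpha}\frac{b_g(s)}{s+1}=\min\{m\geq0:N^m\cdot\gr_G^{-k}M_{\beta}=0\}.
\end{equation}

\subsection{Direct images of Hodge modules {\cite{Sai88,Sai90}}}\label{subsec:direct}

We say that a filtered $\D_W$-module $M$ is \defi{generated by $F_q$} if $M=\D_W\cdot F_qM$. Among mixed Hodge modules, this property passes to quotients and extensions.

Let $w=\dim W$, and let $C_p(M)$ be the graded piece of the de Rham complex that has $\Omega_W^{w-i}\oo\gr^F_{p-i}M$ in degree $-i$. Locally,
\begin{equation}\label{eq:tor}
\mc{H}^{-i}C_p(M)\simeq\operatorname{Tor}_i^{\gr^F\D_W}(\gr^FM,\mc{O}_W)_p.
\end{equation}
In particular, $M$ is generated by $F_q$ if $\mc{H}^0C_p(M)=0$ for all $p>q$. We call $M$ \defi{$q$-regular} if $\mc{H}^{-i}C_p(M)=0$ whenever $p>q+i$.

\begin{lemma}\label{lem:push}
Let $\pi:W'\to W$ be a projective morphism between smooth varieties of the same dimension. Let $L$ be a $q$-regular polarizable pure Hodge module on $W'$. If the fibres of $\pi$ on the support of $L$ have dimension at most $e$, then $\mc{H}^0\pi_+L$ is generated by $F_{q+e}$.
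\end{lemma}

\begin{proof}
We have $C_p(\pi_+L)\simeq R\pi_*C_p(L)$ by \cite[2.3.7]{Sai88}. By the Decomposition Theorem \cite[5.3.1]{Sai88}, $\mc{H}^0\pi_+L$ is a filtered direct summand of $\pi_+L$. So it suffices to show that $\mc{H}^0R\pi_*C_p(L)=0$ for $p>q+e$. This sheaf is filtered by subquotients of the sheaves $R^i\pi_*\mc{H}^{-i}C_p(L)$. They vanish for $i>e$ by the bound on the fibres, and for $i\leq e$ by $q$-regularity.
\end{proof}

\subsection{Normal crossings {\cite[Section~3.6]{Sai88}, \cite[Section~3.a]{Sai90}}}\label{subsec:snc}

We recall Saito's description of the weight-graded pieces of $M_{\beta}$ when $g=z_1^{a_1}\cdots z_l^{a_l}$ in local coordinates $z_1,\dots,z_w$, with all $a_i\geq1$. Let $J=\{i\leq l:\beta a_i\in\bb{Z}\}$. For $\emptyset\neq K\subset J$, let $L_K=\D_W\cdot v$ be the cyclic module defined by the commuting relations
\begin{equation}\label{eq:LK}
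z_i\quad(i\in K),\qquad z_i\pd_{z_i}+\{\beta a_i\}\quad(i\leq l,\ i\notin J),\qquad\pd_{z_i}\quad(\text{all other }i),
\end{equation}
where $\{\cdot\}$ is the fractional part. Write $L_{K,j}$ for $L_K$ with the filtration $F_p=F_{p-j}\D_W\cdot v$. Then
\begin{equation}\label{eq:snc}
\gr^WM_{\beta}\simeq\bigoplus_K\bigoplus_{j=0}^{|K|-1}L_{K,j}\quad(\beta>0),\qquad\gr^WM_0\simeq\bigoplus_K\bigoplus_{j=1}^{|K|-1}L_{K,j}.
\end{equation}
The indexing of $F$ can be checked on generators. For $0<\beta\leq1$, the summand $L_{K,j}$ of $\gr^W\gr_V^{\beta}B_g$ corresponds to the element
\[(s+\beta)^j\cdot\prod_{i\in J\setminus K}z_i\cdot\prod_{i\leq l}z_i^{\lceil\beta a_i\rceil-1}\,\delta\ \in\ F_jV^{\beta}B_g.\]
The case $\beta=0$ follows from the case $\beta=1$, since $\pd_t:\gr_V^1B_g\to M_0$ is a strict surjection that raises $F$ by one and has kernel $\ker(s+1)$.

The symbols of the operators (\ref{eq:LK}) form a regular sequence of elements of degree $0$ or $1$. Computing (\ref{eq:tor}) with their Koszul complex shows that $L_{K,j}$ is $j$-regular. Since $L_K$ is supported on $\{z_i=0:i\in K\}$, we obtain the following.

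\begin{lemma}\label{lem:snc}
Suppose that the divisor of $g$ has simple normal crossing support, and let $L$ be a non-zero direct summand of $\gr^W\Phi^{\epsilon}(g)$ that is pure with strict support. Then for some $\kappa\geq1$, the support of $L$ is a component of an intersection of $\kappa$ components of the divisor, and $L$ is $(\kappa-1)$-regular. If $\epsilon=1$, none of these $\kappa$ components has multiplicity one.
\end{lemma}

\section{The bound on roots and multiplicities}\label{sec:bound}

Let $\fa=(f_1,\dots,f_r)$ be a non-zero proper ideal on $X$, and let $g=\sum y_if_i$ on $W=X\times\bb{A}^r$.

\begin{proposition}\label{prop:generation}
For $\epsilon=0,1$, every mixed Hodge submodule of $\Phi^{\epsilon}(g)$ is generated by $F_{n-\epsilon}$.
\end{proposition}

\begin{proof}
Choose a projective log resolution $\tX\to X$ of $\fa$, with $\fa\cdot\mc{O}_{\tX}=\mc{O}_{\tX}(-\sum a_iD_i)$. Let $\pi:W'=\tX\times\bb{A}^r\to W$ be the induced map, and put $g'=g\circ\pi$. Locally on $\tX$ we can write $f_i=z^au_i$, where $z^a$ is a monomial and some $u_i$ is a unit. Then
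\[g'=z^a\cdot y',\qquad y'=\sum_iu_iy_i,\]
and $y'$ can replace one of the $y_i$ as a coordinate. So the divisor of $g'$ has simple normal crossing support. Its components are the $D_i\times\bb{A}^r$, together with a smooth divisor $D'$ of multiplicity one.

Let $L$ be a pure summand of $\gr^W\Phi^{\epsilon}(g')$ with strict support, and let $\kappa$ be as in Lemma~\ref{lem:snc}. At least $\kappa-1$ of the $\kappa$ components are different from $D'$, and all $\kappa$ of them are if $\epsilon=1$. The support of $L$ thus lies in $T\times\bb{A}^r$ for a subvariety $T\subset\tX$ of dimension at most $n-\kappa+1-\epsilon$. This number bounds the dimension of the fibres of $\pi$ on the support. As $L$ is $(\kappa-1)$-regular, Lemma~\ref{lem:push} shows that $\mc{H}^0\pi_+L$ is generated by $F_{n-\epsilon}$. Hence so is
\[P=\mc{H}^0\pi_+\gr^W\Phi^{\epsilon}(g').\]

The Hodge module $\mc{O}_W$ is a direct summand of $\mc{H}^0\pi_+\mc{O}_{W'}$, and vanishing cycles commute with projective direct images \cite[Theorem~2.14]{Sai90}. Therefore $\Phi^{\epsilon}(g)$ is a direct summand of $\mc{H}^0\pi_+\Phi^{\epsilon}(g')$. The indexings of $F$ agree because $\dim W'=\dim W$. By the weight spectral sequence \cite[Proposition~2.15]{Sai90}, $\gr^W\mc{H}^0\pi_+\Phi^{\epsilon}(g')$ is a subquotient of $P$.

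Now let $M\subset\Phi^{\epsilon}(g)$ be a mixed Hodge submodule. Then $\gr^WM$ is a subquotient of $P$. Polarizable pure Hodge modules are semisimple, so $\gr^WM$ is a direct summand of $P$ and is generated by $F_{n-\epsilon}$. The property passes to extensions, so it holds for $M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
Write $\alpha=\beta+k$ with $0\leq\beta<1$ and $k\in\bb{Z}$, and put $\epsilon=\lceil\beta\rceil$ and $q=n-\epsilon$. For any $\mu\geq0$, Proposition~\ref{prop:generation} applies to $N^{\mu}\Phi^{\epsilon}(g)$. We take the summand indexed by $\beta$, and use (\ref{eq:strict}) and (\ref{eq:FG}):
\[N^{\mu}M_{\beta}=\D_W\cdot(F_qM_{\beta}\cap N^{\mu}M_{\beta})=\D_W\cdot N^{\mu}(F_{q-\mu}M_{\beta})\subset G^{\mu-q}M_{\beta}.\]
It follows that $N^{\mu}$ acts as zero on $\gr_G^{-k}M_{\beta}$ as soon as $\mu-q\geq1-k$. Since $\lceil\alpha\rceil=k+\epsilon$, this condition reads $\mu\geq n+1-\lceil\alpha\rceil$. By (\ref{eq:mustata}) and (\ref{eq:mult}), the multiplicity of $-\alpha$ in $b_{\fa}(s)$ is at most $\max\{0,n+1-\lceil\alpha\rceil\}$. This proves (\ref{eq:bound}).

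For the converse, let $(\alpha,m)$ satisfy (\ref{eq:bound}). Put $k=\lceil\alpha\rceil$, and choose a positive integer $a$ with $a\alpha\in\bb{Z}$. Since $k+m-1\leq n$, we can form the ideal
\[\fa=\bigl(x_1,\dots,x_{k-1},\,(x_k\cdots x_{k+m-1})^a\bigr)\]
on $\bb{A}^n$. The last generator has $b$-function $\prod_{j=1}^a(s+j/a)^m$. Adjoining a new variable as a generator replaces $s$ by $s+1$ \cite[Theorem~5]{BMS}. Hence $b_{\fa}(s)=\prod_{j=1}^a(s+k-1+j/a)^m$, and $-\alpha$ is a root of multiplicity $m$.
\end{proof}

\section{Cones over smooth projective varieties}\label{sec:cones}

We use the notation of Theorem~\ref{thm:cones}, and that of Section~\ref{subsec:bfun} with $X=\bb{A}^n$ and $\fa=I$. Let $Z\subset\bb{A}^n$ be the cone over $Y$. Let $H$ be the pullback of the hyperplane class to $\tP$, so that $L=dH-E$ is the pullback of $\mc{O}(1)$ under $\varphi$. Put $b_0(s)=s+c$ if $Y\neq\emptyset$, and $b_0(s)=1$ otherwise. The proof of Theorem~\ref{thm:cones} has three steps:
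\begin{itemize}
\item[(a)] For $h\in S_d$, the class of $b_0(s)h\delta$ in $\gr_GB$ is supported over the affine cone on $\Sigma$.
\item[(b)] Every composition factor of $\gr_GB$ with such support lives on $\{t=0\}$. This gives $b_0(s)h\delta\in G^1$, and hence an upper bound for $b_I(s)$.
\item[(c)] Every factor in this upper bound occurs.
\end{itemize}

\subsection{A functional equation away from $\Sigma$}

\begin{proposition}\label{prop:local}
Let $p(t)$ be a form of degree $m\geq1$ that vanishes on $\Sigma$, and let $h\in S_d$. Then a power of $p(t)$ annihilates the class of $b_0(s)h\delta$ in $\gr_G^0B$.
\end{proposition}

\begin{proof}
Put $P=p(f_1,\dots,f_r)$. By (\ref{eq:action}) and (\ref{eq:s}), we have to show that
\begin{equation}\label{eq:goal}
b_0(s+am)\,hP^a\delta\in G^{am+1}\quad\text{for }a\gg0.
\end{equation}
We may assume that $P\neq0$. Let $U=\varphi^{-1}\{p\neq0\}$ and $R_{j,k}=\Gamma(U,\mc{O}(jL+kH))$. The elements of $R_{j,k}$ are the homogeneous rational functions of degree $dj+k$ that are regular on $\{P\neq0\}$ and that, if $E$ meets $U$, vanish to order at least $j$ along $Z$.

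Since $\varphi$ embeds $U$ as a closed subvariety of $\{p\neq0\}$, the variety $U$ is affine, and $R_{j,0}$ consists of the functions $F(f)/P^a$ with $F$ a form of degree $am+j$. For $k\geq0$ the sheaf $\mc{O}(kH)$ is generated by $S_k$, so $R_{j,k}=S_k\cdot R_{j,0}$. We conclude that
\begin{equation}\label{eq:clear}
w\in R_{j,k},\ k\geq0\quad\Longrightarrow\quad P^aw\in I^{am+j}\ \text{ for }a\gg0.
\end{equation}
If $E\cap U=\emptyset$, then $h\in R_{1,0}$, and (\ref{eq:clear}) gives (\ref{eq:goal}). So assume that $E$ meets $U$.

Let $\mc{N}$ be the pullback to $E$ of the normal bundle of $Y$. Multiplying the tautological inclusion $\mc{O}_E(E)\to\mc{N}$ by $h$ gives a section of $\mc{N}(L)$. The Euler sequence gives a surjection $\mc{O}_{\tP}(L+H)^{\oplus n}\to\mc{N}(L)$. As $U$ is affine, our section lifts to some $(\xi_1,\dots,\xi_n)\in R_{1,1}^{\oplus n}$. Consider the rational vector field $\xi=\sum_j\xi_j\pd_{x_j}$. Near a general point of $Z$, choose coordinates $z_1,\dots,z_n$ with $Z=\{z_1=\cdots=z_c=0\}$. By the choice of $\xi$,
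\[\xi=h\sum_{i\leq c}z_i\pd_{z_i}+\sum_{i\leq c}u_i\pd_{z_i}+\sum_{i>c}v_i\pd_{z_i},\qquad\ord_Zu_i\geq2,\quad\ord_Zv_i\geq1.\]
Thus $\ord_Z(\xi(w)-jhw)\geq j+1$ whenever $\ord_Zw\geq j$, and $\ord_Z(\dv\xi-ch)\geq1$. The latter does not depend on the volume form used to define the divergence, because $\xi$ vanishes along $Z$; we use $dx_1\wedge\cdots\wedge dx_n$. It follows that
\[\xi(f_i)-hf_i\in R_{2,0},\qquad\xi(P)-mhP\in R_{m+1,0},\qquad\dv\xi-ch\in R_{1,0}.\]
Put $\eta=P^a\xi=\sum_j\eta_j\pd_{x_j}$ and $M=am$, with $a\gg0$. Then (\ref{eq:clear}) gives
\[\eta_j\in I^{M+1},\qquad\eta(f_i)-hP^af_i\in I^{M+2},\qquad\dv\eta-(c+M)hP^a\in I^{M+1}.\]
By (\ref{eq:action}) and (\ref{eq:s}), we have modulo $G^{M+1}$
\[0\equiv\sum_j\pd_{x_j}(\eta_j\delta)=(\dv\eta)\delta-\sum_i\eta(f_i)\pd_{t_i}\delta\equiv(s+c+M)\,hP^a\delta,\]
which is (\ref{eq:goal}).
\end{proof}

\subsection{Composition factors over $\Sigma$}

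Let $Q=\bb{A}^n\times(\bb{A}^r\setminus\{0\})$, and let $Q_0=\{(x,t)\in Q:[t]\in\Sigma\}$.

\begin{proposition}\label{prop:small}
If $I$ is small, then no composition factor of $(\gr_VB)|_Q$ is supported in $Q_0$.
\end{proposition}

\begin{proof}
Let $\tX\subset\bb{A}^n\times\tP$ be the total space of $\mc{O}_{\tP}(-H)$. It is a log resolution of $I$, with $I\cdot\mc{O}_{\tX}=\mc{O}_{\tX}(-dD_0-D_1)$, where $D_0$ is the zero section and $D_1$ is the preimage of $E$. Consider the $\bb{C}^*$-bundle over $\tX$ given by
\[T=\{(x,p,t)\in\tX\times(\bb{A}^r\setminus\{0\}):[t]=\varphi(p)\}.\]
The projection $\rho:T\to Q$ is proper, and it is a closed embedding over $Q\setminus Q_0$. The equation $f(x)=\tau t$ defines a function $\tau$ on $T$ with divisor $dT_0+T_1$, where $T_i$ is the preimage of $D_i$. The proper map $(\rho,\tau)$ identifies $\{\tau\neq0\}$ with the part of (\ref{eq:deform}) where $t\neq0$. By proper base change, $(\gr_VB)|_Q$ corresponds to $R\rho_*\psi_{\tau}\bb{C}_T[n]$.

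The composition factors of the perverse sheaf $\psi_{\tau}\bb{C}_T[n]$ are as follows. For the monodromy eigenvalue $1$, they are shifted rank one local systems on $T_0$, $T_1$ and $T_0\cap T_1$. For the other eigenvalues, they are shifted rank one local systems on $T_0\setminus T_1$, with non-trivial monodromy around $T_1$, extended by zero. So each factor $K$ is supported on a smooth variety $T'\in\{T_0,T_1,T_0\cap T_1\}$, and both $K$ and its Verdier dual are sheaves placed in degree $-\dim T'$. It suffices to show that $R\rho_*K$ is the intermediate extension of its restriction to $Q\setminus Q_0$, which is perverse.

We first check that the part of $T'\times_QT'$ over $Q_0$ has dimension less than $\dim T'$. For $T_0$ and $T_0\cap T_1$, this part is a $\bb{C}^*$-bundle over $\tP^{(2)}$ and $E^{(2)}$ respectively, so the claim is the definition of smallness. On $T_1$, the map $\rho$ is injective where $x\neq0$. The part in question is therefore the union of the one for $T_0\cap T_1$ and a subset of the diagonal. That subset has dimension at most $\dim(E\cap\varphi^{-1}\Sigma)+2\leq\dim E^{(2)}+2<n$, as required.

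It follows that the points of $Q_0$ over which $\rho|_{T'}$ has a fibre of dimension $j$ form a set of dimension less than $\dim T'-2j$. At such a point, $\mc{H}^iR\rho_*K$ vanishes unless $i\leq2j-\dim T'$. Therefore
\[\dim\bigl(Q_0\cap\operatorname{Supp}\mc{H}^iR\rho_*K\bigr)<-i\quad\text{for all }i,\]
and the same holds for the Verdier dual. These conditions characterize the intermediate extension.
\end{proof}

\subsection{The Bernstein--Sato polynomial of a small ideal}

\begin{proof}[Proof of Theorem~\ref{thm:cones}]
Let $h\in S_d$, and let $w\in\gr_G^0B$ be the class of $b_0(s)h\delta$. By Proposition~\ref{prop:local}, the restriction to $Q$ of the submodule $\D w\subset\gr_GB$ is supported in $Q_0$. By Lemma~\ref{lem:factors} and Proposition~\ref{prop:small}, this restriction is zero. So $w$ is annihilated by a power of $(t_1,\dots,t_r)$, and $w=0$ by Lemma~\ref{lem:descent}. Thus $b_0(s)S_d\,\delta\subset G^1$.

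Euler's formula gives $\sum_jx_j\pd_{x_j}\delta=ds\delta$, and hence
\[\sum_{|\gamma|=d}\frac{d!}{\gamma!}\,\pd_x^{\gamma}x^{\gamma}\delta=\prod_{k=0}^{d-1}(ds+n+k)\cdot\delta.\]
Multiplying by $b_0(s)$, we find that
\begin{equation}\label{eq:divides}
b_I(s)\quad\text{divides}\quad b_0(s)\cdot\prod_{k=0}^{d-1}\left(s+\frac{n+k}{d}\right).
\end{equation}

If $Y\neq\emptyset$, then $-c$ is a root, since the local Bernstein--Sato polynomial at a non-zero point of $Z$ is $s+c$. Next we show that $-(n+k)/d$ is a root for $0\leq k<d$. Let $\overline{B}=B/\sum_j\pd_{x_j}B$, graded by $\deg(u\pd_t^{\nu}\delta)=\deg u-d|\nu|$. The image of $G^1$ in $\overline{B}$ is spanned by the classes of $x^{\gamma}t^{\mu}\pd_t^{\nu}\delta$ with $|\mu|>|\nu|$, so it lies in degrees at least $d$. For $u\in S_k$ we have $\sum_j\pd_{x_j}(x_ju\delta)=(ds+n+k)u\delta$. Since $b_I(s)u\delta\in G^1$, we get
\[b_I\left(-\frac{n+k}{d}\right)\cdot[u\delta]=0\quad\text{in }\overline{B}.\]
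It remains to see that $[u\delta]\neq0$ for $u\neq0$. Smallness implies that $\varphi$ is birational onto its image, so after renumbering, the Jacobian $\Delta$ of $f_1,\dots,f_n$ is non-zero. Choose a point $x^0$ where $u\Delta\neq0$, and use $f_1,\dots,f_n$ as local coordinates there. Define a linear functional on $B$ by
\[v\,\pd_t^{\nu}\delta\longmapsto\left(\frac{\pd}{\pd f}\right)^{\nu}\left(\frac{v}{\Delta}\right)(x^0)\]
if $\nu_i=0$ for all $i>n$, and by zero otherwise. The change of variables formula for the divergence reads
\[\frac{1}{\Delta}\frac{\pd v}{\pd x_j}=\sum_{i=1}^n\frac{\pd}{\pd f_i}\left(\frac{v}{\Delta}\frac{\pd f_i}{\pd x_j}\right).\]
Together with (\ref{eq:action}), it shows that the functional vanishes on $\pd_{x_j}B$. It does not vanish on $u\delta$, so $[u\delta]\neq0$.

This gives equality in (\ref{eq:divides}), unless $c=(n+k)/d$ for some $0\leq k<d$. In that case $-c$ is the only integer root of $b_I(s)$, and we must show that it is a double root. Let $g=\sum y_if_i$. Integrating over $y$, and then radially in $x$, we obtain for some constant $C>0$
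\[\int_{\bb{C}^{n+r}}|g|^{2s}e^{-|x|^2-|y|^2}=C\cdot\Gamma(s+1)\cdot\Gamma(ds+n)\cdot\int_{|x|=1}\Bigl(\sum_i|f_i|^2\Bigr)^s.\]
Both Gamma factors have a pole at $s=-c$. So does the last integral: since $Y$ is smooth of codimension $c$, it converges for $\operatorname{Re}s>-c$ and tends to infinity as $s$ decreases to $-c$. The left side thus has a pole of order at least three. By Bernstein's analytic continuation \cite{Ber}, this order is at most the number of integer roots of $b_g(s)$, counted with multiplicity. By (\ref{eq:mustata}), $(s+c)^2$ divides $b_I(s)$.
\end{proof}

\subsection{Varieties cut out by quadrics}

Now let $I$ be the homogeneous ideal of a smooth irreducible variety $Y$, and suppose that it is generated by its space of quadrics $I_2$. Consider the condition
\begin{itemize}
\item[(L)] the kernel of $I_2\oo\mc{O}_{\bb{P}^{n-1}}(-2)\to\mc{I}_Y$ is generated, as a sheaf, by linear syzygies.
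\end{itemize}
It holds by assumption in case (a) of Theorem~\ref{thm:quadrics}. In case (b) the tangent bundle of $Y$ is globally generated, so $H^1(l,\mc{N}_{l/Y})=0$ for every line $l\subset Y$. Theorem~\ref{thm:quadrics} therefore follows from Theorem~\ref{thm:cones} and the next two lemmas. The observation that linear syzygies force the fibres of $\varphi$ to be linear is taken from \cite{Ver}.

\begin{lemma}\label{lem:quadsmall}
Suppose that {\upshape(L)} holds, that $H^1(l,\mc{N}_{l/Y})=0$ for all lines $l\subset Y$, and that $c\geq\dim Y+3$. Then $I$ is small.
\end{lemma}

\begin{proof}
Put $e=\dim Y$. Since $Y$ is a local complete intersection, the Rees algebra of $\mc{I}_Y$ is its symmetric algebra. By (L), $\tP\subset\bb{P}^{n-1}\times\bb{P}^{r-1}$ is then cut out by bilinear equations. So the scheme-theoretic fibres of $\varphi$ are linear spaces, and $\Sigma$ is the locus where they have positive dimension. We count the pairs $(l,t)$ in which $l$ is a line in the fibre $\varphi^{-1}(t)$.

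If $l\not\subset Y$, the restrictions of the $f_i$ to $l$ are proportional, so $l\cap Y$ has length two. This subscheme determines $l$ and $t$. Such pairs therefore form a family of dimension at most $2e$.

Suppose that $l\subset Y$, and let $\mc{N}_Y$ be the normal bundle of $Y$. Both $\mc{N}_Y(-1)$ and $\mc{N}_Y^*(2)$ are globally generated, so $\mc{N}_Y^*(2)|_l\simeq\mc{O}^{\oplus a}\oplus\mc{O}(1)^{\oplus(c-a)}$ for some $a$. The exact sequence
\[0\longrightarrow\mc{N}_{l/Y}\longrightarrow\mc{O}_l(1)^{\oplus(n-2)}\longrightarrow\mc{N}_Y|_l\longrightarrow0\]
gives $a=e-1-\deg\mc{N}_{l/Y}$. The point $t$ is determined by a surjection $\mc{N}_Y^*(2)|_l\to\mc{O}_l$, up to scalars, so it depends on at most $a-1$ parameters. The line depends on at most $h^0(\mc{N}_{l/Y})=e-1+\deg\mc{N}_{l/Y}$ parameters. Such pairs form a family of dimension at most $2e-3$.

Any two points of a fibre over $\Sigma$, distinct or not, lie on a line in that fibre. A line of the first kind meets $E$ in a finite set. Hence
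\[\dim\tP^{(2)}\leq2e+2,\qquad\dim E^{(2)}\leq2e.\]
Since $n-1=e+c\geq2e+3$, the ideal $I$ is small.
\end{proof}

\begin{lemma}\label{lem:homog}
In case {\upshape(b)} of Theorem~\ref{thm:quadrics}, $I$ is generated by quadrics and {\upshape(L)} holds.
\end{lemma}

\begin{proof}
Let $\lambda$ be the highest weight of $S_1$. Let $\zeta_a$ be an orthonormal basis of the Lie algebra for the Killing form, acting on $S$ by derivations, and put $\Omega=\sum_a\zeta_a\oo\zeta_a$. On a tensor product of irreducibles with highest weights $\mu$ and $\mu'$, the largest eigenvalue of $\Omega$ is $(\mu,\mu')$, and it is attained on the Cartan component. By Kostant's theorem \cite[Chapter~10, Section~6.6]{Pro}, $I$ is generated by $I_2$, which is the invariant complement of the Cartan component in $S_2$. Every weight $\mu$ of $I_2$ satisfies $|\mu|<2|\lambda|$.

For homogeneous $u,v\in S$ put
\[\langle u,v\rangle=\sum_a(\zeta_au)(\zeta_av)-(\lambda,\lambda)\deg(u)\deg(v)\,uv.\]
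This is a symmetric biderivation, and the quadrics $\gamma_{jk}=\langle x_j,x_k\rangle$ lie in $I_2$. For $f\in I_2$, the identity $\langle u,f\rangle=\sum_{j,k}\gamma_{jk}\,\pd_ju\,\pd_kf$ says that
\[\sigma(u,f)=\sum_{j,k}(\pd_ju)(\pd_kf)\oo\gamma_{jk}-\sum_a\zeta_au\oo\zeta_af+2(\lambda,\lambda)\deg(u)\,u\oo f\ \in\ S\oo I_2\]
is a syzygy. Since $\sigma(u,f)=\sum_j\pd_ju\cdot\sigma(x_j,f)$, it lies in the submodule $R$ generated by the linear syzygies. For $f,f'\in I_2$ we have
\[\sigma(f,f')-\sigma(f',f)=\bigl(4(\lambda,\lambda)-\Omega\bigr)(f\oo f'-f'\oo f).\]
The operator $4(\lambda,\lambda)-\Omega$ is invertible on $\bigwedge^2I_2$. So $R$ contains all Koszul syzygies, and (L) holds away from $Y$.

By homogeneity, it remains to check (L) at the point of $Y$ given by a lowest weight vector $v\in S_1^*$. Let $\ell\in S_1$ be the highest weight vector with $\ell(v)=1$. The space $K=\{f\in I_2:df(v)=0\}$ is spanned by weight vectors. If $f\in K$ has weight $\mu$, then evaluating the first tensor factor at $v$ gives
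\[\sigma(\ell,f)(v)=\bigl(2(\lambda,\lambda)-(\lambda,\mu)\bigr)f,\]
a non-zero multiple of $f$. So the values at $v$ of the elements of $R$ span $K$. Let $f_1,\dots,f_c$ be a basis of a complement of $K$ in $I_2$; locally it is a regular sequence. By Nakayama's lemma, every local syzygy is congruent modulo $R$ to a syzygy of $f_1,\dots,f_c$. Such a syzygy is a combination of Koszul syzygies, so it also lies in the localization of $R$.
\end{proof}

\end{document}
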